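\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfe}{\mathbf e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Normal elements and automorphism groups]
{Normal elements and automorphism groups\\
of Veronese subrings of skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


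\begin{abstract}
We give a short elementary proof of the theorem of Chan, Young and
Zhang on the automorphism groups of Veronese subrings of $q$-skew
polynomial rings. It uses normal elements in place of discriminants,
and $q$ need not be a root of unity. We also recover their
cancellation theorem and answer their question on the Tits
alternative.
\end{abstract}

\maketitle

\section*{Introduction}

Quantized algebras often have far fewer automorphisms than their
commutative counterparts, but proving this requires an invariant that
every automorphism must respect. For generic parameters, normal
elements have long served this purpose, see for example \cite{LL, GY}.
At roots of unity normal elements are abundant, and
Ceken-Palmieri-Wang-Zhang \cite{CPWZ1, CPWZ2} used the discriminant
over the center instead. Chan-Young-Zhang \cite{CYZ} introduced
$p$-power discriminants in order to treat Veronese subrings of skew
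polynomial rings, and further variants appear in \cite{CGWZ}. We show
that normal elements are enough for these Veronese subrings, once they
are grouped according to the automorphism they induce.

Fix a field $\Bbbk$, a scalar $q\in\Bbbk^\times$, and integers
$n\geq 2$ and $v\geq 1$. Write $P=\Bbbk_q[x_1,\dots,x_n]$ for the
algebra with generators $x_1,\dots,x_n$ of degree one and relations
$x_jx_i=qx_ix_j$ for $i<j$. Our object of study is the Veronese subring
$$A=P^{(v)}=\bigoplus_{k\geq 0}P_{kv}.$$
Let $m$ be the order of $q$, with the convention that $m=0$ when $q$
is not a root of unity.

\begin{theorem}
\label{thm0.1}
Assume either
\begin{enumerate}
\item[(a)] $n$ is even and $m\nmid v$, or
\item[(b)] $n$ is odd and $\gcd(m,v)>1$.
\end{enumerate}
Then the group of $\Bbbk$-algebra automorphisms of $A$ is
$$\Aut(A)\cong
\begin{cases}
S_n\ltimes(\Bbbk^\times)^n & \text{if } q=-1,\\
\Z/(n)\ltimes(\Bbbk^\times)^n & \text{if } q\neq -1 \text{ and } q^v=\pm1,\\
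(\Bbbk^\times)^n & \text{if } q^v\neq\pm1.
\end{cases}$$
\end{theorem}

The hypothesis excludes $q=1$. For $m=2$ it says that $n+v$ is odd,
and the statement is \cite[Theorem 0.1]{CYZ}. For $m>2$ the statement
is \cite[Theorem 0.2]{CYZ}. These are the two main theorems of that
paper.

The difficulty is to show that an automorphism $\phi$ sends monomials
to monomials. The proof in \cite{CYZ}, which is the only earlier one
we know, does this by developing the $p$-power discriminant and
computing it in each parity of $n$. Our argument is as follows. The
normal elements inducing a given automorphism form a space spanned by
monomials, and $\phi$ permutes these spaces. For each $i$, one such
nonzero space consists of multiples of $x_i$. So $\phi$ sends
\emph{some} multiple of $x_i$ to a monomial. This suffices, because a
factor of a monomial is a monomial. No trace, determinant, or basis
over the center is needed.

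Several ingredients have precedents, although we prove all that
Theorem \ref{thm0.1} requires. Lemma \ref{lem2.1}(2) adapts the
description of the normal elements of $P$ given by Bergen-Wilson
\cite[Lemma 2.1(c)]{BW}. The congruences in Lemma \ref{lem2.2}(1)
occur in \cite[Lemmas 3.2 and 5.1]{CYZ}, and their conclusion is the
analogue of condition (4) in \cite[Theorem 3]{CPWZ2}. Factors of
monomials are used in \cite[Lemma 6.1]{CYZ}, and our determination of
the possible permutations follows \cite[Lemma 6.3]{CYZ}. The new step
is the proof of Theorem \ref{thm2.3}. It bypasses the discriminant
formulas of \cite{CYZ}, which we do not reprove.

The same step applies to polynomial extensions of $A$, and so to the
cancellation problem.

\begin{definition}\cite[Definition 1.1]{BZ}
\label{def0.2}
An algebra $C$ is \emph{strongly cancellative} if it is isomorphic to
every algebra $B$ such that
$C[y_1,\dots,y_r]\cong B[y_1,\dots,y_r]$ for some $r\geq1$.
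\end{definition}

\begin{theorem}
\label{thm0.3}
Under hypothesis {\rm(a)} or {\rm(b)} of Theorem {\rm\ref{thm0.1}},
the algebra $A$ is strongly cancellative.
\end{theorem}

For roots of unity this is \cite[Theorems 0.4 and 7.6]{CYZ}. Our last
result shows that, for roots of unity, the hypothesis of Theorem
\ref{thm0.1} is sharp.

\begin{theorem}
\label{thm0.4}
Let $q$ be a root of unity, and suppose that $|\Bbbk|>2$
{\rm(}which is automatic if $q\neq1${\rm)}.
\begin{enumerate}
\item[(1)] If {\rm(a)} or {\rm(b)} holds, then $\Aut(A)$ has an
abelian normal subgroup of finite index.
\item[(2)] Otherwise $\Aut(A)$ has a free subgroup of rank $2$.
\end{enumerate}
\end{theorem}

This Tits alternative is \cite[Theorem 0.7]{CYZ} when $n$ is odd or
$n=2$. The remaining cases answer \cite[Question 0.8]{CYZ}.

Section 1 sets up notation. In Section 2 we show that automorphisms
preserve monomials, and in Section 3 we deduce Theorem \ref{thm0.1}.
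Theorems \ref{thm0.3} and \ref{thm0.4} are proved in Sections 4 and 5
respectively.

\section{Definitions}
\label{sec1}

Let $\bfe_1,\dots,\bfe_n$ be the standard basis of $\Z^n$. For
$\bfs\in\Z^n$ put $|\bfs|=s_1+\cdots+s_n$, and let
$$H=\{\bfs\in\Z^n : v \text{ divides } |\bfs|\},\qquad H^+=H\cap\N^n.$$
The group $H$ is generated by $H^+$, and it is free with basis
$v\bfe_1,\ \bfe_1-\bfe_2,\ \dots,\ \bfe_{n-1}-\bfe_n$.

The elements $\bfx^{\bfs}=x_1^{s_1}\cdots x_n^{s_n}$ with
$\bfs\in\N^n$ form a basis of $P$, and those with $\bfs\in H^+$ form a
basis of $A$. By a \emph{monomial} we mean an element $c\bfx^{\bfs}$
with $c\in\Bbbk^\times$. The \emph{terms} of $f\in P$ are the
monomials in its expansion in this basis. Set
$$\beta(\bfs,\bft)=\sum_{i<j}s_jt_i,\qquad
\omega(\bfs,\bft)=\beta(\bfs,\bft)-\beta(\bft,\bfs).$$
Then $\omega(\bfe_j,\bfe_i)=\sgn(j-i)$, and
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
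\bfx^{\bfs}\bfx^{\bft}=q^{\beta(\bfs,\bft)}\bfx^{\bfs+\bft}
=q^{\omega(\bfs,\bft)}\bfx^{\bft}\bfx^{\bfs}.
\end{equation}

Order $\N^n$ lexicographically. For $0\neq f\in P$, let $\max f$ and
$\min f$ be the largest and the smallest exponent of a term of $f$.

\begin{lemma}
\label{lem1.1}
If $f,h\in P$ are nonzero, then so is $fh$, and
$$\max(fh)=\max f+\max h,\qquad \min(fh)=\min f+\min h.$$
As a consequence, if $fh$ is a monomial, then so are $f$ and $h$.
\end{lemma}

\begin{proof}
By \eqref{E1.0.1}, the product of the two largest terms has a larger
exponent than any other product of terms, so it cannot cancel. The
smallest terms are treated alike. The consequence holds because
$\min f\leq\max f$, with equality exactly when $f$ is a monomial.
\end{proof}

\begin{definition}
\label{def1.2}
For $\sigma\in\Aut(A)$, the space of \emph{$\sigma$-normal elements} is
$$N(\sigma)=\{f\in A : fa=\sigma(a)f \text{ for all } a\in A\}.$$
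\end{definition}

Finally, put
$$d=\begin{cases} m/\gcd(m,v) & \text{if $n$ is even},\\
\gcd(m,v) & \text{if $n$ is odd}.\end{cases}$$
Then $d$ divides $m$, and the hypothesis of Theorem \ref{thm0.1} says
precisely that $d\neq1$. Congruence modulo $0$ means equality.

\section{Normal elements of Veronese subrings}
\label{sec2}

\begin{lemma}
\label{lem2.1}
Let $\sigma,\phi\in\Aut(A)$.
\begin{enumerate}
\item[(1)] $\phi(N(\sigma))=N(\phi\sigma\phi^{-1})$.
\item[(2)] $N(\sigma)$ is spanned by monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\phi$ to the defining equation.

(2) Let $0\neq f\in N(\sigma)$, and let $a\in A$ be a monomial. By
Lemma \ref{lem1.1}, the equation $fa=\sigma(a)f$ forces
$\max\sigma(a)=\max a$ and $\min\sigma(a)=\min a$. So $\sigma(a)$ is a
scalar multiple of $a$. Comparing terms in the same equation now gives
$f'a=\sigma(a)f'$ for each term $f'$ of $f$. Since monomials span $A$,
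we get $f'\in N(\sigma)$.
\end{proof}

Let
$$M=\{\bfu\in H : \omega(\bfu,\bft)\equiv0 \pmod m
\text{ for all } \bft\in H\}.$$
Evaluating $\omega(\bfu,-)$ on the basis vectors $\bfe_i-\bfe_{i+1}$
and $v\bfe_1$, we see that an element $\bfu\in H$ lies in $M$ if and
only if
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
u_i+u_{i+1}\equiv0 \quad(1\leq i<n)
\qquad\text{and}\qquad v(|\bfu|-u_1)\equiv0 \pmod m.
\end{equation}

\begin{lemma}
\label{lem2.2}
Suppose that $d\neq1$, and let $1\leq i\leq n$.
\begin{enumerate}
\item[(1)] If $\bfu\in M$, then $d$ divides $u_i$.
\item[(2)] There is $\sigma_i\in\Aut(A)$ with
$0\neq N(\sigma_i)\subseteq x_iP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use \eqref{E2.1.1}. If $n$ is odd, then
$u_1\equiv|\bfu| \pmod m$, and $v$ divides $|\bfu|$. If $n$ is even,
then $|\bfu|\equiv0\pmod m$, so $m$ divides $vu_1$. In both cases $d$
divides $u_1$. Since $u_i\equiv\pm u_1\pmod m$, it also divides $u_i$.

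(2) Choose $j\neq i$, and let $\bfp=\bfe_i+(v-1)\bfe_j$. Define
$\sigma_i(\bfx^{\bft})=q^{\omega(\bfp,\bft)}\bfx^{\bft}$. By
\eqref{E1.0.1}, a monomial $\bfx^{\bfs}\in A$ lies in $N(\sigma_i)$ if
and only if $\bfs-\bfp\in M$. In particular
$\bfx^{\bfp}\in N(\sigma_i)$. By part (1), every
$\bfx^{\bfs}\in N(\sigma_i)$ has $s_i\equiv1\pmod d$, and hence
$s_i\neq0$. Now use Lemma \ref{lem2.1}(2).
\end{proof}

\begin{theorem}
\label{thm2.3}
If $d\neq1$, then every $\phi\in\Aut(A)$ sends monomials to monomials.
\end{theorem}

\begin{proof}
By Lemma \ref{lem2.1}, the nonzero space $\phi(N(\sigma_i))$ contains
a monomial. So for each $i$ there is $f_i\in A\cap x_iP$ such that
$\phi(f_i)$ is a monomial. Let $\bfs\in H^+$. Since $x_iP=Px_i$, we
can write
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
f_1^{s_1}\cdots f_n^{s_n}=\bfx^{\bfs}h
\end{equation}
with $h\in P$. Every term of $h$ has degree divisible by $v$, so
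$h\in A$. Thus $\phi(\bfx^{\bfs})\phi(h)$ is a monomial, and so is
$\phi(\bfx^{\bfs})$ by Lemma \ref{lem1.1}.
\end{proof}

\section{Application I: the automorphism group}
\label{sec3}

Let $S_n$ act on $\Z^n$ by $\pi\bfe_i=\bfe_{\pi(i)}$, and let $\tau$
be the cycle $(1\,2\,\cdots\,n)$.

\begin{lemma}
\label{lem3.1}
Suppose that $d\neq1$, and let $\phi\in\Aut(A)$.
\begin{enumerate}
\item[(1)] There is a unique $\pi=\pi_\phi\in S_n$ such that
$\phi(\bfx^{\bfs})\in\Bbbk^\times\bfx^{\pi\bfs}$ for all
$\bfs\in H^+$.
\item[(2)] If $q^v\neq\pm1$, then $\pi=1$.
\item[(3)] If $q\neq\pm1$, then $\pi$ is a power of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm2.3}, applied to $\phi$ and $\phi^{-1}$, we have
$\phi(\bfx^{\bfs})\in\Bbbk^\times\bfx^{L\bfs}$ for an additive
bijection $L$ of $H^+$. It extends to $H$, and then to a linear
automorphism of $\R^n$ that maps the cone $\R_{\geq0}^n$ spanned by
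$H^+$ onto itself. So $L$ permutes the extreme rays
$\R_{\geq0}\bfe_i$. It therefore permutes the vectors $v\bfe_i$, which
are the first nonzero points of $H^+$ on these rays.

(2) Applying $\phi$ to \eqref{E1.0.1} gives
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
q^{\omega(\pi\bfs,\pi\bft)}=q^{\omega(\bfs,\bft)}
\end{equation}
for $\bfs,\bft\in H^+$, and so by bilinearity for $\bfs,\bft\in H$. Now
$\omega(\bfe_j-\bfe_i,v\bfe_i)=v\sgn(j-i)$. As $q^v\neq q^{-v}$, the
permutation $\pi$ is increasing.

(3) For distinct $i,j,k$, the number
$$\omega(\bfe_k-\bfe_i,\bfe_j-\bfe_i)=\sgn(j-i)+\sgn(k-j)+\sgn(i-k)$$
is $1$ if $(i,j,k)$ is in cyclic order, and $-1$ otherwise. As
$q\neq q^{-1}$, equation \eqref{E3.1.1} shows that $\pi$ preserves the
cyclic order of $\{1,\dots,n\}$. So it is a rotation.
\end{proof}

\begin{lemma}
\label{lem3.2}
Suppose that $q^v=\pm1$, and put $\gamma(\bfs)=s_n(|\bfs|+v)$. Then
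$\rho(\bfx^{\bfs})=q^{\gamma(\bfs)}\bfx^{\tau\bfs}$ defines an
automorphism of $A$ with $\rho^n=1$.
\end{lemma}

\begin{proof}
For $\bfs,\bft\in H^+$ we have
\begin{align*}
\gamma(\bfs+\bft)-\gamma(\bfs)-\gamma(\bft)&=t_n|\bfs|+s_n|\bft|,\\
\beta(\tau\bfs,\tau\bft)-\beta(\bfs,\bft)&=t_n|\bfs|-s_n|\bft|.
\end{align*}
The right-hand sides agree modulo $2v$, and $q^{2v}=1$. So $\rho$ is
multiplicative by \eqref{E1.0.1}. Moreover $\rho^n$ multiplies
$\bfx^{\bfs}$ by $q^{|\bfs|(|\bfs|+v)}$. If $|\bfs|=kv$, this exponent
is $v^2k(k+1)$, a multiple of $2v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Consider the homomorphism $\Aut(A)\to S_n$, $\phi\mapsto\pi_\phi$. Its
kernel consists of the maps $\bfx^{\bfs}\mapsto\chi(\bfs)\bfx^{\bfs}$,
where $\chi\colon H^+\to\Bbbk^\times$ is a monoid homomorphism. So the
kernel is $\Hom(H,\Bbbk^\times)\cong(\Bbbk^\times)^n$. It remains to
find the image and to lift it to a subgroup of $\Aut(A)$.

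If $q=-1$, then $S_n$ acts on $P$, and hence on $A$, by permuting the
variables. So the image is $S_n$, and it lifts. If $q\neq-1$ and
$q^v=\pm1$, then the image is $\langle\tau\rangle\cong\Z/(n)$, and it
lifts to $\langle\rho\rangle$, by Lemmas \ref{lem3.1}(3) and
\ref{lem3.2}. If $q^v\neq\pm1$, the image is trivial by Lemma
\ref{lem3.1}(2).
\end{proof}

\begin{remark}
\label{rem3.3}
\begin{enumerate}
\item[(1)] In the semidirect products, a permutation $\pi$ acts on
$\Hom(H,\Bbbk^\times)$ by $\chi\mapsto\chi\circ\pi^{-1}$.
\item[(2)] The map $\rho$ is the lift of $\tau$ constructed in the
proof of \cite[Lemma 6.3(3)]{CYZ}, corrected by the factor $q^{vs_n}$.
Without this factor the lift has order $2n$ when $q^v=-1\neq1$ and $v$
is odd.
\item[(3)] Theorem \ref{thm0.1} remains true when $\Bbbk$ is a
commutative domain. Lemma \ref{lem3.1} follows by passing to the field
of fractions, the coefficients being units of $\Bbbk$ because $\phi$
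is surjective. The rest of the proof is unchanged.
\end{enumerate}
\end{remark}

\section{Application II: cancellation}
\label{sec4}

As in \cite{AHE, BZ}, we deduce cancellation from the fact that $A$ can
be recognized inside its polynomial extensions. We write
$\bfy=(y_1,\dots,y_r)$ for a family of central indeterminates, and
similarly $\bfz$ and $\bfz'$.

\begin{lemma}
\label{lem4.1}
If $d\neq1$, then every automorphism $\phi$ of $A[\bfy]$ maps $A$ onto
$A$.
\end{lemma}

\begin{proof}
Call the elements $c\bfx^{\bfs}\bfy^{\alpha}$ monomials, with exponents
in $\N^{n+r}$. The proofs of Lemmas \ref{lem1.1} and \ref{lem2.1} use
only that a product of monomials is a monomial and that exponents add.
So these lemmas hold for $P[\bfy]$ and $A[\bfy]$. Write $N'(\sigma)$
for the space of $\sigma$-normal elements of $A[\bfy]$. Since
$\bfy^\alpha$ is central and is not a zero divisor, $N'(\sigma)$
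contains $\bfx^{\bfs}\bfy^\alpha$ if and only if it contains
$\bfx^{\bfs}$. Hence every nonzero $N'(\sigma)$ contains a monomial of
$A$.

Extend $\sigma_i$ to $A[\bfy]$ by fixing $\bfy$. Then
$N'(\sigma_i)=N(\sigma_i)[\bfy]$ is nonzero and lies in $x_iP[\bfy]$.
Choose $f_i\in N'(\sigma_i)$ such that $\phi(f_i)$ is a monomial of
$A$. For $\bfs\in H^+$, equation \eqref{E2.3.1} holds with
$h\in A[\bfy]$. So $\phi(\bfx^{\bfs})$ is a factor of a nonzero element
of $A$, and therefore has degree zero in $\bfy$. Thus
$\phi(A)\subseteq A$. The same applies to $\phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Use the given isomorphism to write $R=A[\bfy]=B[\bfz]$, with $r$
variables on each side. Then $R[\bfz']=B[\bfz,\bfz']$ is again a
polynomial extension of $A$. By Lemma \ref{lem4.1}, the automorphism
that fixes $B$ and exchanges $\bfz$ with $\bfz'$ preserves $A$. Hence
$$A\subseteq B[\bfz]\cap B[\bfz']=B.$$

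It follows that the endomorphism $\psi$ of $R$ that fixes $B$ and sends
$z_j$ to $y_j$ is surjective. The ring $R$ is right noetherian. Indeed,
the iterated Ore extension $P[\bfy]$ is right noetherian and has $R$ as
an $R$-bimodule direct summand, so $IP[\bfy]\cap R=I$ for every right
ideal $I$ of $R$. The chain $\ker\psi\subseteq\ker\psi^2\subseteq\cdots$
therefore stabilizes, and the surjection $\psi$ is injective. Thus
$$\bigoplus_\alpha B\bfy^\alpha=R=\bigoplus_\alpha A\bfy^\alpha.$$
Together with $A\subseteq B$, this gives $A=B$.
\end{proof}

\section{The Tits alternative}
\label{sec5}

In this section $q$ is a root of unity and $d=1$. We construct
automorphisms modeled on the root subgroups of a toric variety, which
are due to Demazure \cite{De}. They are defined on $A$ directly, and are
not required to extend to $P$.

\begin{lemma}
\label{lem5.1}
Fix $i\in\{1,2\}$.
\begin{enumerate}
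\item[(1)] There is $\bfu\in M$ with $u_i=-1$ and $u_j\geq2$ for all
$j\neq i$.
\item[(2)] Let $w=\bfx^{\bfu}\in\Bbbk_q[x_1^{\pm1},\dots,x_n^{\pm1}]$.
The formula
$$E_{i,c}(\bfx^{\bfs})=\bfx^{\bfs}(1+cw)^{s_i}\qquad(\bfs\in H^+)$$
defines a homomorphism $c\mapsto E_{i,c}$ from $(\Bbbk,+)$ to
$\Aut(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with the vector $\bfu$ whose entries are alternately $1$ and
$-1$, with $u_i=-1$. If $n$ is even, then $|\bfu|=0$ and $m$ divides
$v$, so $\bfu\in M$ by \eqref{E2.1.1}. If $n$ is odd, then
$\gcd(m,v)=1$, so we can arrange that $\bfu\in H$ by adding a multiple
of $m$ to one entry other than $u_i$. Then $m$ divides each
$u_j+u_{j+1}$, and hence $|\bfu|-u_1$, so again $\bfu\in M$. Finally,
add a large multiple of $mv$ to every entry except $u_i$.

(2) Equation \eqref{E1.0.1} holds for all exponents in $\Z^n$, so $w$
commutes with $A$. It follows that $E_{i,c}$ is multiplicative. For
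$0\leq k\leq s_i$, the element $\bfx^{\bfs}w^k$ is a monomial of $A$
with $i$th exponent $s_i-k$. Hence $E_{i,c}(A)\subseteq A$, and
$$E_{i,c}E_{i,c'}(\bfx^{\bfs})
=\sum_{k=0}^{s_i}\binom{s_i}{k}\bfx^{\bfs}(c'w)^k(1+cw)^{s_i-k}
=E_{i,c+c'}(\bfx^{\bfs}).$$
Since $E_{i,0}$ is the identity, the assertion follows.
\end{proof}

The next proof is the degree argument familiar from automorphisms of
the affine plane, see \cite{FM}.

\begin{lemma}
\label{lem5.2}
The maps $c\mapsto E_{1,c}$ and $c\mapsto E_{2,c}$ embed the free
product $(\Bbbk,+)*(\Bbbk,+)$ in $\Aut(A)$.
\end{lemma}

\begin{proof}
For $\phi\in\Aut(A)$, the total degree of $\phi(\bfx^{\bfs})$ is
additive in $\bfs$. So it equals $\sum_l s_l\delta_l(\phi)$, where
$\delta_l(\phi)=\frac1v\deg\phi(x_l^v)>0$. Let $\{i,j\}=\{1,2\}$ and
$c\neq0$. We claim that
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
\delta_i(\phi)\leq\delta_j(\phi)\quad\Longrightarrow\quad
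\delta_i(\phi E_{i,c})>\delta_j(\phi E_{i,c}).
\end{equation}
Take $\bfu$ and $w$ as in Lemma \ref{lem5.1}, and put
$\lambda=\sum_lu_l\delta_l(\phi)$. Then
$\lambda\geq2\delta_j(\phi)-\delta_i(\phi)>0$. In the sum
$$\phi E_{i,c}(x_i^v)=\sum_{k=0}^v\binom vk c^k\phi(x_i^vw^k),$$
the element $\phi(x_i^vw^k)$ has degree $v\delta_i(\phi)+k\lambda$. So
the summand with $k=v$ determines the degree, and
$$\delta_i(\phi E_{i,c})=\delta_i(\phi)+\lambda\geq2\delta_j(\phi).$$
On the other hand $E_{i,c}$ fixes $x_j^v$, so
$\delta_j(\phi E_{i,c})=\delta_j(\phi)$. This proves the claim.

The identity has $\delta_1=\delta_2$. By \eqref{E5.2.1} and induction
on length, every nonempty product whose factors are alternately of the
forms $E_{1,c}$ and $E_{2,c}$, with nonzero parameters, has
$\delta_1\neq\delta_2$. So no such product is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
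Part (1) is immediate from Theorem \ref{thm0.1}. Part (2) follows from
Lemma \ref{lem5.2} and the standard fact that $G*G$ has a free subgroup
of rank $2$ whenever the group $G$ has at least three elements
\cite[Lemma 2.4]{CPWZ3}.
\end{proof}

\end{document}
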